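\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Chaotic chimera states in uncoupled neurons for every size of a multilayer network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chimera states have been observed numerically in uncoupled Hindmarsh-Rose neurons that communicate through a second, electrically coupled layer, and a minimal population size was reported for their appearance. We prove that this network has attracting chaotic chimera states with instantaneous synapses. One open set of parameters serves for every number $N$ of neurons, provided the electrical coupling satisfies $NK_{el}\ge4$, and for every choice of the incoherent group. The other neurons synchronize exponentially. The entropy and the number of positive Lyapunov exponents are at least proportional to the size of the incoherent group, and every synchronized pair inside it is unstable. For almost every initial condition near the attracting set, all but a prescribed small fraction of its neurons stay mutually desynchronized. The two layers may be identical, with inhibitory synapses, or may differ in a bias current, with excitatory synapses. The construction uses a regime of small oscillations that differs from square-wave bursting.
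\end{abstract}

\maketitle

A population of identical oscillators can split into a synchronized group and a desynchronized one, although nothing in the equations distinguishes the two. Such \emph{chimera states} were found in nonlocally coupled phase oscillators \cite{KB,AS}. They have since been reported in many other systems, including bursting neurons \cite{Bera} and the end nodes of star networks \cite{Meena}. Simulations alone cannot decide whether a chimera is permanent, because in a finite network it may be a very long chaotic transient \cite{WO}.

Neurons need not be connected to each other to behave in this way. Majhi, Perc and Ghosh \cite{MPG} placed $N$ uncoupled Hindmarsh-Rose neurons in an upper layer and linked each of them by chemical synapses to one neuron of an electrically coupled lower layer. With instantaneous synapses and $K_{el}=1$, their simulations showed chimeras in the upper layer for $N\ge22$, and they interpreted this bound as a quorum threshold. They also examined delays and differences between the layers. The study was extended numerically to nonlocal coupling in the lower layer \cite{MPG2}, and a linear mode analysis has been given for a related delayed FitzHugh-Nagumo network \cite{Wu}.

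Published existence proofs mostly concern phase oscillators. They include weak chimeras in small networks \cite{AB} and metastable or stable chimeras in coupled stars \cite{Eldering}. Bick and Ashwin \cite{BA} constructed weak chimeras that are chaotic in the limit of vanishing coupling between two populations, and supported the persistence of the chaos numerically. Criteria based on transverse Lyapunov exponents apply to more general nodes \cite{Cho,ZM}, but the exponents are obtained by simulation. We know of no published proof of a chaotic chimera in the network of Ref.~\cite{MPG}.

Here we give such a proof, without delay and uniformly in the size of the network. Three earlier ideas enter. The first is that bistability of the individual units can produce chimeras \cite{Yeldesbay,Dudkowski}. The second is that a periodic orbit with multipliers $(-1,-1,1)$ can give rise to a Lorenz attractor through the Shimizu-Morioka system \cite{SST,GOST}, whose chaos survives periodic perturbations \cite{TS}. The third is the estimate of volumes of orbit tubes by unstable Jacobians \cite{BR,Young}. We show that the Hindmarsh-Rose network realizes the first two mechanisms at once, and we use the third to control the incoherent group for all $N$.

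The network is given by Eqs.~(\ref{model}) of the Methods. The parameters $\alpha,b,c$ are common to all neurons. The parameter $a$ and the bias $e$ have the values $a_1,e_1$ in the upper layer and $a_2,e_2$ in the lower layer, which we call the medium. The chemical synapses act in both directions, with strength $K_{ch}$, reversal potential $v_s$, threshold $\Theta_s$ and slope $\lambda$. The medium is coupled all-to-all with strength $K_{el}$. By \emph{site} $i$ we mean the $i$-th upper neuron together with its partner in the medium.

\section*{Results}

We first state the main result, and then discuss the parameter values and the role of the network size. All proofs are in the Methods. No simulations are used, and all decimal numbers are evaluations of closed formulas.

\subsection*{Chimera states with instantaneous synapses}

\noindent\textbf{Theorem.} \emph{Let $a_2=2.2$, $\alpha=1.6$ and $2.2\le a_1\le2.8$. Let $c>0$ be sufficiently small and let $0<\eta<1$. Either require $e_1=e_2$, or prescribe any value of $v_s$. Then the remaining neuronal and chemical synaptic parameters can be chosen so that the following holds throughout an open neighborhood of the resulting parameter vector, with constants $h,\delta_0>0$.}

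\emph{For all $N$ and $K_{el}$ with $NK_{el}\ge4$, and every set $I\subset\{1,\dots,N\}$ with $n$ elements, the network has a compact, asymptotically stable invariant set $\mathcal A_I$. These $2^N$ sets are disjoint. Each has an open neighborhood $\mathcal O_I$ in its basin with the following properties.}
\begin{itemize}
\item[(a)] \emph{Coherence. Along every trajectory starting in $\mathcal O_I$, the difference between any two sites outside $I$ tends to zero exponentially.}
\item[(b)] \emph{Extensive chaos. Along every such trajectory, some $2n$-dimensional volume element grows at an exponential rate of at least $hn$. Every ergodic measure on $\mathcal A_I$ has at least $hn$ positive Lyapunov exponents, and the topological entropy is at least $hn$.}
\item[(c)] \emph{Instability of clusters. If two sites in $I$ coincide along such a trajectory, their largest transverse Lyapunov exponent is at least $h$.}
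\item[(d)] \emph{Incoherence. For Lebesgue almost every initial condition in $\mathcal O_I$, and every nonempty family of $\ell\ge\eta n$ disjoint pairs $(i,i')$ in $I$,}
\begin{equation}\label{incoh}
\liminf_{t\to\infty}\frac1t\int_0^t\frac1\ell\sum_{(i,i')}|x_{i,1}-x_{i',1}|\,dt'\ \ge\ \delta_0 .
\end{equation}
\end{itemize}
\emph{The parameter neighborhood, $h$ and $\delta_0$ do not depend on $N$, $K_{el}$ or $I$.}
\medskip

For $2\le n\le N-2$ these states are chimeras. By (b) they never settle on a stable periodic orbit, so they are not periodic cluster or splay states. If $n\le1/\eta$, then (d) applies to each single pair in $I$. For larger $n$, call a pair locked if the upper limit of the time average of $|x_{i,1}-x_{i',1}|$ is below $\delta_0$. By (d), a maximal family of disjoint locked pairs has fewer than $\eta n$ members. Hence, after fewer than $2\eta n$ neurons are removed from $I$, no two of the rest are locked.

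The states are also detected by the strength of incoherence SI used in Ref.~\cite{MPG}. Divide the upper layer into $M$ bins of equal length at least two, take $\eta\le1/(3M)$, and let $I$ consist of the first $k$ bins, with $1\le k\le M-2$. For any detection threshold $0<\delta<\delta_0/3$ and almost every initial condition in $\mathcal O_I$,
\begin{equation}\label{SIres}
k/M\le\mathrm{SI}\le(k+1)/M ,
\end{equation}
so that $0<\mathrm{SI}<1$.

\subsection*{Identical and heterogeneous layers}

In our construction the medium oscillates almost synchronously on a small limit cycle. It dips below the synaptic threshold briefly once per period, so each upper neuron receives a tonic conductance interrupted by short pauses. Under this input the upper neuron has two attracting regimes. Near a potential $x_-$ it follows the input and forgets its initial state. Near a potential $x_+$ it oscillates at half the frequency of the medium, with an amplitude that moves on a Lorenz attractor. The neurons in $I$ are in the second regime.

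As $c$ and the amplitude of the cycle tend to zero, the parameters approach $b\approx-2.00$, $e_2\approx-1.54$, $\Theta_s\approx1.19$ and the following values.
\begin{center}
\begin{tabular}{c|ccccc}
$a_1$ & $K_{ch}$ & $x_+$ & $x_-$ & $v_s$ if $e_1=e_2$ & $e_1$ if $v_s=2$\\ \hline
2.2 & 0.27 & 0.40 & $-2.39$ & $-7.09$ & 0.91\\
2.8 & 0.56 & 0.34 & $-2.28$ & $-3.22$ & 1.39
\end{tabular}
\end{center}
For $a_1=2.2$ and $e_1=e_2$, all $2N$ neurons are identical and the synapses are inhibitory. The excitatory value $v_s=2$ of Ref.~\cite{MPG} is covered when the biases differ. The pair $(a_1,a_2)=(2.8,2.2)$ is one of the heterogeneous cases considered there.

\subsection*{Network size and quorum sensing}

The size enters the theorem only through the condition $NK_{el}\ge4$, which keeps the medium synchronized. For $K_{el}=1$, chimeras therefore exist for every $N\ge4$. This is the smallest size that allows two coherent and two incoherent neurons. Thus the architecture itself imposes no quorum, and a threshold such as $N=22$ must depend on the parameters, the initial conditions or the method of detection. There is no upper limit either, since the same parameters work as $N\to\infty$.

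\section*{Discussion}

We have shown that a synchronized medium can keep one part of an uncoupled population coherent and the other part chaotic for all time. The chaos is extensive. It also persists under all small changes of the parameters, with no periodic windows, and the allowed changes do not shrink as the network grows.

The theorem has several limits. It requires $b<0$, so that the slow current is amplifying, and a steep synaptic function. The oscillations are small, and the upper neurons stay below the synaptic threshold, so their feedback on the medium is nonzero but weak. We give no numerical bounds for $h$, $\delta_0$ or the size of the parameter neighborhood. For large $n$, part (d) allows a small exceptional fraction of neurons, although by (c) no exactly synchronized pair is linearly stable. We do not treat delays, and we do not decide whether the bursting chimeras simulated in Ref.~\cite{MPG} at $b=9$ are permanent. Finally, the proof uses a published computer-assisted theorem on the Shimizu-Morioka system \cite{CTZ}.

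\section*{Methods}

\subsection*{Neuronal model and local expansion}

With zero delays, the network of Ref.~\cite{MPG}, built from Hindmarsh-Rose neurons \cite{HR}, is
\begin{equation}\label{model}
\begin{aligned}
\dot x_{i,1}&=a_1x_{i,1}^2-x_{i,1}^3-y_{i,1}-z_{i,1}+K_{ch}(v_s-x_{i,1})\Gamma(x_{i,2}),\\
\dot x_{i,2}&=a_2x_{i,2}^2-x_{i,2}^3-y_{i,2}-z_{i,2}+K_{ch}(v_s-x_{i,2})\Gamma(x_{i,1})+\kappa(\bar x_2-x_{i,2}),\\
\dot y_{i,k}&=(a_k+\alpha)x_{i,k}^2-y_{i,k},\qquad
\dot z_{i,k}=c(bx_{i,k}-z_{i,k}+e_k),\qquad k=1,2 .
\end{aligned}
\end{equation}
Here $\Gamma(x)=1/(1+\exp[-\lambda(x-\Theta_s)])$, $\bar x_2$ is the mean potential of the medium, and $\kappa=NK_{el}$.

Consider one neuron with parameters $a,e$ under a constant synaptic conductance $K\ge0$. Shifting $z$ by $Kv_s$ replaces $e$ by $\tilde e=e-Kv_s$. The equilibria satisfy
\begin{equation}\label{equil}
x_0^3+\alpha x_0^2+(b+K)x_0+\tilde e=0 .
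\end{equation}
At an equilibrium put
\begin{gather*}
p=2ax_0-3x_0^2-K,\qquad q=2(a+\alpha)x_0,\qquad k_1=3x_0-a,\qquad k_2=3x_0+\alpha,\\
\theta=1+c-p,\qquad \Pi=q-p+b,\qquad \omega^2=-(1-c)b-c^2,\\
\Lambda(s)=s-p+\frac{q}{s+1}+\frac{cb}{s+c},\qquad G(s)=\frac{k_2+k_1s}{s+1}.
\end{gather*}
Note that $\Pi=\Lambda(0)$ is the derivative of the cubic in Eq.~(\ref{equil}). The characteristic polynomial is
\begin{equation}\label{char}
(s+1)(s+c)\Lambda(s)=s^3+\theta s^2+(\omega^2+\Pi+c\theta)s+c\Pi .
\end{equation}
For a simple eigenvalue $s\ne-1,-c$, the right eigenvector is $(1,q/(s+1),cb/(s+c))$ and the dual left eigenvector is $(1,-1/(s+1),-1/(s+c))/\Lambda'(s)$. Let $\tilde x=x-x_0$, and let an extra current $\mathcal J$ be added to $\dot x$. The eigen-coordinates then obey
\begin{equation}\label{modes}
\dot\zeta_s=s\zeta_s+\frac{\mathcal J-G(s)\tilde x^2-\tilde x^3}{\Lambda'(s)},\qquad \tilde x=\sum_s\zeta_s .
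\end{equation}
A current $\mathcal J\propto e^{st}$ with $\Lambda(s)\ne0$ produces the linear response $\tilde x=\mathcal J/\Lambda(s)$.

\subsection*{Rhythm of the medium}

\noindent\textbf{Lemma 1.} \emph{Let $a=2.2$, $\alpha=1.6$, $K=0$, and let $c>0$ be small. For $b$ in an interval there is a smooth function $e_2(b)$ for which the neuron has a hyperbolic attracting cycle, of arbitrarily small amplitude and of period $T(b)$. At some $b_0$ in this interval, $\omega T=\pi$ and $d(\omega T)/db\ne0$.}
\medskip

\noindent\emph{Proof.} By Eq.~(\ref{char}), the eigenvalues are $\pm i\Omega$ and $-\theta$ when
\[
\Omega^2=\omega^2+\Pi+c\theta,\qquad\theta\Omega^2=c\Pi .
\]
At $c=0$ these equations are solved by $\theta=0$, with
\[
k_1=\sqrt{1.84},\qquad x_0=x_m=(2.2+k_1)/3\approx1.185,\qquad\Omega^2=7.6x_m-1\approx8.010 .
\]
Here $\Omega$ does not depend on $b$, while $\omega^2=-b$. So $\omega/\Omega$ crosses $1/2$ transversally at $b=-\Omega^2/4$, where $\Pi=3\Omega^2/4$. Since $\partial\theta/\partial x_0=2k_1\ne0$, the solution continues to small $c>0$ and nearby $b$, with $\theta>0$. Since also $\Pi\neq0$, the pair $\pm i\Omega$ crosses the imaginary axis transversally as $e_2$ varies.

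The standard formula for the cubic coefficient of the Hopf normal form \cite{Kuz} gives
\[
l_1=\frac{1}{\Lambda'(i\Omega)}\left[-3+2G(i\Omega)\left(\frac{2G(0)}{\Pi}+\frac{G(2i\Omega)}{\Lambda(2i\Omega)}\right)\right].
\]
As $c\to0$ we have $\Lambda(s)\to(s^2+\Omega^2)/(s+1)$ for $s\ne0$. Hence, at the crossing,
\[
\mathrm{Re}\,l_1\to-\frac32+k_1k_2\left(\frac2\Pi-\frac1{\Omega^2}\right)=\frac{10k_1k_2-9\Omega^2}{6\Omega^2}=\frac{15.2k_1-22.76}{6\Omega^2}<0 ,
\]
because $k_1<1.36$. The bifurcation is therefore supercritical. The bias and the period of the resulting attracting cycles depend smoothly on $b$ and on the squared amplitude, and $T\to2\pi/\Omega$ at zero amplitude. The transversal crossing of $\omega T=\pi$ thus persists at any fixed small amplitude. \hfill$\square$
\medskip

We fix such a cycle. Its potential exceeds $1.1$ and is nearly sinusoidal. For every small $w>0$ we can therefore choose $\Theta_s$ so that the cycle crosses $\Theta_s$ transversally and stays below it for one interval of length $w$ per period.

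\subsection*{The Shimizu-Morioka attractor}

Capi\'nski, Turaev and Zgliczy\'nski \cite{CTZ} proved that the system
\begin{equation}\label{SM}
\dot X=Y,\qquad\dot Y=X-\lambda_0Y-XZ,\qquad\dot Z=-\alpha_0Z+X^2
\end{equation}
has a Lorenz attractor for an open set of positive $(\alpha_0,\lambda_0)$. We fix such a pair and use only the following standard properties of Lorenz attractors \cite{OT,GKT}. The flow $\varphi^t$ has a compact absorbing neighborhood whose maximal invariant set $\mathcal L$ contains the origin and no other equilibrium. Over $\mathcal L$ there is a continuous invariant splitting $E^s\oplus E^{cu}$, of dimensions one and two. The flow uniformly contracts $E^s$ and uniformly expands area in $E^{cu}$.

\medskip
\noindent\textbf{Lemma 2.} \emph{There are $t_0,s_*>0$ such that $g=\varphi^{t_0}$ satisfies, everywhere on $\mathcal L$,}
\[
|Dg\,v|\ge s_*|v|\ \ (v\in E^{cu}),\qquad|Dg\,v|\le\tfrac14s_*|v|\ \ (v\in E^s),\qquad\ln J\ge1,
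\]
\emph{where $J=|\det Dg|_{E^{cu}}|$. Put $J_L(p)=\prod_{t<L}J(g^tp)$. For any $\rho,\vartheta>0$ and all large $L$, there is a finite set $\mathcal E\subset\mathcal L$ such that every orbit of $g$ in $\mathcal L$ stays for $L$ steps within $\rho$ of the orbit of some $p\in\mathcal E$, and}
\begin{equation}\label{press}
\sum_{p\in\mathcal E}J_L(p)^{-1}\le e^{\vartheta L}.
\end{equation}

\noindent\emph{Proof.} The divergence of Eq.~(\ref{SM}) is $-(\alpha_0+\lambda_0)$. Area expansion in $E^{cu}$ therefore gives $\|D\varphi^t|_{E^s}\|\le Ce^{-(\alpha_0+\lambda_0)t}$.

The vector field lies in $E^{cu}$, since a nonzero component in $E^s$ would be unbounded in backward time. For an ergodic measure other than the point mass at the origin, the vector field has Lyapunov exponent zero by recurrence. The other exponent in $E^{cu}$ is then the positive rate of area growth. At the origin, the exponents in $E^{cu}$ are $-\alpha_0$ and the positive root of $s^2+\lambda_0s-1$.

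So all exponents in $E^{cu}$ are at least $-\alpha_0$. The maximal uniform growth rate of a continuous subadditive cocycle equals the supremum of its rates over ergodic measures \cite{Schreiber}. Thus $\|(D\varphi^t|_{E^{cu}})^{-1}\|\le Ce^{(\alpha_0+\lambda_0/2)t}$, and the three inequalities follow for large $t_0$.

By Ruelle's inequality \cite{Ruelle}, the entropy of each ergodic measure of $g$ is at most its positive exponent. This equals the mean of $\ln J$, except at the origin, where the entropy is zero. By the variational principle the topological pressure of $-\ln J$ is at most zero, and its definition by spanning sets gives Eq.~(\ref{press}) \cite{Walters}. \hfill$\square$

\subsection*{Response of an isolated neuron}

Consider an upper neuron whose conductance is $T(b)$-periodic. It equals $0$ for $0\le t<w$ and $K=K_{ch}$ for the rest of the period. Let $\Phi$ be the period map. It is a composition of two flow maps and is smooth in all parameters, including $w$ at $w=0$.

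We choose the \emph{critical} parameters by $w=0$, $b=b_0$ and $\theta=\Pi=0$. This gives
\[
x_0=x_+=\frac{1+c-b_0}{2(a_1+\alpha)},\qquad K=2a_1x_+-3x_+^2-1-c .
\]
Then $x_+$ is a double root of Eq.~(\ref{equil}), the third root is $x_-=-\alpha-2x_+$, and $\tilde e=-x_+^2x_-$. For $c=0$, $b_0=-\Omega^2/4$ and $2.2\le a_1\le2.8$ we find
\begin{equation}\label{numbers}
0.34<x_+<0.40,\qquad K>0.26,\qquad k_1<-1,\qquad0<k_2<2.8,\qquad\omega^2>2 .
\end{equation}
These inequalities persist for small $c$ and a small cycle.

At $x_-$ we have $\theta>1+c$ and $\Pi=(x_+-x_-)^2>0$. By Eq.~(\ref{char}) and the Routh-Hurwitz criterion, this equilibrium is stable. So there is a small closed ball $\mathcal B$ around it, in an adapted norm, that $\Phi$ maps into its interior with a fixed contraction factor, for all parameters near the critical ones.

At $x_+$ the eigenvalues are $\pm i\omega$ and $0$. Since $\omega T=\pi$, the derivative of $\Phi$ is $S=\mathrm{diag}(-1,-1,1)$.

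We treat $(b,K,\tilde e,w)$ as free parameters, with $e_2=e_2(b)$. In the first option of the theorem we then set $v_s=(e_2-\tilde e)/K$. In the second we set $e_1=\tilde e+Kv_s$.

\medskip
\noindent\textbf{Lemma 3.} \emph{Let $\mathcal U^+$ be a compact neighborhood of $\mathcal L$ in its basin, and let $\varepsilon>0$. There are parameters arbitrarily near the critical ones, with $w>0$, an arbitrarily large integer $n_*$, and affine coordinates in which $\Phi^{n_*}$ is $\varepsilon$-close to $g$ in $C^1(\mathcal U^+)$. The corresponding solutions stay arbitrarily near the equilibrium at $x_+$ during these $n_*$ periods.}
\medskip

\noindent\emph{Proof.} Let $\zeta\in\mathbb C$ and $\chi\in\mathbb R$ be the critical eigen-coordinates for $i\omega$ and $0$. Here $\Lambda(s)=s(s^2+\omega^2)/[(s+1)(s+c)]$.

\emph{Unfolding.} The derivative of $\Phi-\mathrm{id}$ with respect to $\zeta$ is $-2$ in the $\zeta$-component and $0$ in the $\chi$-component. The derivative of the $\chi$-component with respect to $\tilde e$ is $-Tc/\omega^2\ne0$. We can therefore solve the fixed point equation for $(\zeta,\tilde e)$ in terms of $(\chi,b,K,w)$. Call the fixed point $u_*$.

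For $w=0$, the point $u_*$ is an equilibrium, and its potential $x_0$ can replace $\chi$ as a parameter. The map $(x_0,K)\mapsto(\theta,\Pi)$ has determinant $-2(a_1+\alpha)\ne0$. To first order in $(\theta,\Pi)$, the real eigenvalue is $-c\Pi/\omega^2$, and the real part of the complex pair is $(c\Pi/\omega^2-\theta)/2$. Varying $b$ at $\theta=\Pi=0$ changes only the argument $\omega T$ of the complex multipliers, and it does so with nonzero derivative by Lemma~1. Hence displacements of the parameters of order $w$ give arbitrary shifts of order $w$ in these three quantities.

\emph{Averaging.} Make such a displacement, and write points as $u_*+w\Xi$ with $\Xi=(A,B)\in\mathbb C\times\mathbb R$. By Taylor's formula, $\Phi$ becomes $S(\Xi+w\mathcal G(\Xi))+O(w^2)$ in $C^1$ on bounded sets. Here $\mathcal G$ is a quadratic polynomial without constant term. Thus
\begin{equation}\label{euler}
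\Phi^2:\ \Xi\mapsto\Xi+w\left[\mathcal G(\Xi)+S\mathcal G(S\Xi)\right]+O(w^2)=\Xi+2Tw\,\mathcal F(\Xi)+O(w^2).
\end{equation}
By variation of constants, $\mathcal F$ is found by averaging Eq.~(\ref{modes}) over the time $2T=2\pi/\omega$ in the frame rotating at frequency $\omega$. The differential equation defined by $\mathcal F$ is
\begin{equation}\label{avg}
\dot A=(\mu+i\nu)A+\gamma\bar A+mBA,\qquad\dot B=-\beta B-m_0(B^2+2|A|^2),
\end{equation}
where the real numbers $\mu,\nu,\beta$ can be assigned freely by the unfolding. The resonant terms of $\tilde x^2=(\zeta+\bar\zeta+\chi)^2$ give
\[
m=-\frac{2G(i\omega)}{\Lambda'(i\omega)}=\frac{(c+i\omega)(k_2+i\omega k_1)}{\omega^2},\qquad m_0=\frac{G(0)}{\Lambda'(0)}=\frac{ck_2}{\omega^2}.
\]
For small $c$, both $m_0$ and $\mathrm{Im}\,m=(k_2+ck_1)/\omega$ are positive.

To find $\gamma$, let $\sigma(t)$ be the indicator function of the pauses, so that $\mathcal J=-K\sigma(t)(v_s-x_+-\tilde x)$. The periodic solution $\tilde x_*(t)$ through $u_*$ is $O(w)$. To leading order, its Fourier coefficient at frequency $2\omega$ is $-Kw(v_s-x_+)/[T\Lambda(2i\omega)]$. Linearization about this solution adds to $\dot\zeta$ the term $[K\sigma-2G(i\omega)\tilde x_*]\,\tilde x/\Lambda'(i\omega)$. Only the harmonic $2\omega$ of the bracket contributes to the coefficient of $\bar A$. Therefore
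\[
\gamma=\frac{K}{T\Lambda'(i\omega)}\left[1+2(v_s-x_+)\frac{G(i\omega)}{\Lambda(2i\omega)}\right].
\]
At $c=0$,
\[
\mathrm{Im}\,\frac{G(i\omega)}{\Lambda(2i\omega)}=-\frac{k_2+(1+2\omega^2)k_1}{3\omega(1+\omega^2)}>0
\]
by Eq.~(\ref{numbers}). So for small $c$ we have $\gamma\ne0$ for every real $v_s$.

\emph{Rescaling.} Rotate $A$ so that $\gamma=i|\gamma|$. For a small $\varepsilon_1>0$, set
\begin{gather*}
\mu=-\frac{\varepsilon_1\lambda_0}2,\qquad\nu=-|\gamma|+\frac{\varepsilon_1^2(1+\lambda_0^2/4)}{2|\gamma|},\qquad\beta=\varepsilon_1\alpha_0,\\
A=C_0\left[\varepsilon_1^{3/2}X+\frac{i\varepsilon_1^{5/2}}{2|\gamma|}\left(Y+\frac{\lambda_0X}2\right)\right],\qquad B=-\frac{\varepsilon_1^2Z}{2|\gamma|\,\mathrm{Im}\,m},
\end{gather*}
with $C_0^{-2}=4m_0|\gamma|\,\mathrm{Im}\,m$, and multiply time by $\varepsilon_1$. Substitution turns Eq.~(\ref{avg}) into Eq.~(\ref{SM}), up to polynomial terms with coefficients $O(\varepsilon_1)$.

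Fix $\varepsilon_1$ so that the time-$t_0$ map of this system is $\varepsilon/2$-close to $g$ in $C^1(\mathcal U^+)$. Equation~(\ref{euler}) is an Euler step for Eq.~(\ref{avg}), up to $O(w^2)$. With $n_*=2\lfloor t_0/(2Tw\varepsilon_1)\rfloor$, the map $\Phi^{n_*}$ therefore converges in $C^1$ to that time-$t_0$ map as $w\to0$. The intermediate values of $\Xi$ stay bounded, which proves the last claim. \hfill$\square$

\subsection*{Reduction of the network}

Norms of network vectors are always maxima over the components. This is what makes the estimates independent of $N$.

\medskip
\noindent\textbf{Lemma 4.} \emph{For every $\varepsilon>0$ there is an open set of parameters, containing a point of the form required in the theorem, with the following property for all $N$, $\kappa\ge4$ and $I$. The $n_*$-th return map $f$ to a section $\bar x_2=\mathrm{const}$ is defined, in affine coordinates $((U_i)_{i\in I},W)$, on $(\mathcal U^+)^n\times\mathcal W$. The set $\mathcal W$ is compact and convex, the $W$-component of $f$ takes values in its interior, and the other components $f_i$ and the derivative satisfy}
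\begin{equation}\label{close}
|f_i-g(U_i)|\le\varepsilon,\qquad\left\|Df-\mathrm{diag}\big((Dg(U_i))_{i\in I},\,0\big)\right\|\le\varepsilon .
\end{equation}
\emph{The domain and the norm are invariant under exchanging two sites that are both in $I$ or both outside $I$.}
\medskip

\noindent\emph{Proof.} Take the parameters and the coordinates $U_i$ from Lemma~3, with accuracy $\varepsilon/2$, and choose $\Theta_s$ to give pauses of length $w$. The neurons outside $I$ start in $\mathcal B$. We now let $\lambda\to\infty$. Constants below may depend on the choices already made, but not on $\lambda,N,\kappa$ or $I$.

Put $r=e^{-\lambda/4}$ and $\varepsilon_2=\lambda r^2$. As long as all $x_{i,1}<0.6$, the synaptic current into the medium and its derivatives are $O(\varepsilon_2)$. Let $V_i$ be the state of the $i$-th lower neuron, $\bar V$ the mean state, and $D_i=V_i-\bar V$. Let $F$ be the vector field of Lemma~1 and $E=\mathrm{diag}(1,0,0)$. Then
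\begin{equation}\label{medium}
\dot{\bar V}=F(\bar V)+O(\|D\|^2+\varepsilon_2),\qquad\dot D_i=[DF(\bar V)-\kappa E]D_i+O(\|D\|^2+\varepsilon_2).
\end{equation}
The remainders do not contain $\kappa$. Their derivatives are $O(\|D\|+\varepsilon_2)$ in the lower variables and $O(\varepsilon_2)$ in the upper ones.

For $D_i=(x,y,z)$ use the squared norm $x^2+y^2/q_m+z^2/(c|b|)$, where $q_m=7.6x_m$. Along the linear part of Eq.~(\ref{medium}), half of its time derivative is
\[
(p-\kappa)x^2+(q/q_m-1)xy-y^2/q_m-2xz-z^2/|b| ,
\]
with $p,q$ evaluated at $\bar x_2$. Near the small cycle, $q/q_m$ is close to $1$ and $p+|b|$ is close to $3.003$. The form is therefore negative definite, uniformly in $\kappa\ge4$.

Take the section on which $\bar x_2$ decreases through $\Theta_s$. Let $\xi$ be the displacement of $\bar V$ from the cycle within the section, in a norm adapted to the return map of $F$. Start with $|\xi|\le r$ and $\|D\|\le r$. By Eq.~(\ref{medium}) and Gronwall's inequality, the return time is $T+O(r)$, and at the return
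\[
|\xi|,\ \|D\|\le q_*r+O(r^2+\varepsilon_2)<r .
\]
Here $q_*<1$ can be taken independent of $w$, and we let it also bound the contraction factor on $\mathcal B$.

Each $x_{i,2}$ thus stays within $O(r)$ of the cycle, and $K\Gamma(x_{i,2}(t))$ converges in $L^1$ to the conductance of Lemma~3. During $n_*$ returns, the upper neurons converge uniformly to the solutions that define $\Phi$. In particular they satisfy $x_{i,1}<0.6$, as assumed.

For the derivatives, multiply the norm of the lower variables by $\lambda^2$. In the variational equations, the block from lower to upper variables was $O(\lambda)$ and becomes $O(1/\lambda)$. The opposite block becomes $O(\lambda^2\varepsilon_2)$. The upper diagonal blocks converge in $L^1$ to those that define $D\Phi$. The lower block is, up to $O(r)$, the direct sum of $DF$ along the cycle and copies of the contracting matrix $DF-\kappa E$.

It remains to include the variation of the return time. This is bounded by a constant times the unweighted lower variation, plus $O(\varepsilon_2)$ times the upper variation. Its effect on the upper variables tends to zero in the weighted norm. Its effect on $\xi$ is part of the return map of $F$. Its effect on $D_i$ is proportional to $\dot D_i$ at the return, which is $O(r)$ uniformly in $\kappa$. Indeed, the first component of $D_i$ obeys $\dot x=-\kappa x+O(r)$, so $\kappa|x(t)|\le(\kappa e^{-\kappa t}+C)r$.

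Hence, up to $o(1)$, the derivative of one return consists of the blocks $D\Phi$ and a lower block of norm at most $q_*$. Let $W$ collect $\xi$, $D$ and the upper neurons outside $I$, and let $\mathcal W$ be defined by the bounds above. Lemma~3 allows us to choose $n_*$ with $q_*^{n_*}<\varepsilon/2$ before sending $\lambda\to\infty$. This gives Eq.~(\ref{close}) for large $\lambda$.

Finally, fix $\lambda$, the section and the coordinates. A small enough change of the parameters other than $K_{el}$ changes the vector field by less than $\varepsilon_2$ in $C^1$, for all $N$. It is absorbed in the remainders, so the parameter set is open. \hfill$\square$

\subsection*{Proof of the theorem}

\emph{Choice of constants.} Put $\vartheta=\eta/16$. At each $p\in\mathcal L$ choose a frame consisting of an orthonormal basis of $E^{cu}$ and a unit vector of $E^s$. These frames and their inverses are uniformly bounded. Let $C_1=4+3\,\mathrm{Lip}(g|_{\mathcal U^+})$.

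By continuity of the splitting, we can choose $\rho$ so small that $\mathcal U^+$ contains the $3\rho$-neighborhood of $\mathcal L$ and the following holds. Suppose $p,p'\in\mathcal L$, $|U-p|\le3\rho$ and $|p'-g(p)|\le C_1\rho$. Then $Dg(U)$, written in the frames at $p$ and $p'$, is within $\vartheta s_*/8$ of a block diagonal matrix that depends only on $p$ and $p'$. Its $2\times2$ block has absolute determinant $J(p)$ and stretches every vector by at least $s_*$. Its remaining entry has modulus at most $s_*/4$.

Next choose $L\ge3$ and $\mathcal E$ from Lemma~2. Then choose a small compact neighborhood $\mathcal U$ of $\mathcal L$ with $g(\mathcal U)\subset\mathrm{int}\,\mathcal U$, and a small $\varepsilon\le\rho$. We require every $\varepsilon$-pseudo-orbit of $g$ that starts in $\mathcal U$ to stay in its interior. We also require each of its segments of length $L$ to lie within $2\rho$ of an orbit starting in $\mathcal E$.

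Apply Lemma~4. The set $\mathcal R=\mathcal U^n\times\mathcal W$ is mapped into its interior. Let $\mathcal A_I$ be the union of the trajectories through $\bigcap_{t\ge0}f^t(\mathcal R)$, and let $\mathcal O_I$ be the image of $\mathrm{int}\,\mathcal R$ under the flow at positive times. Then $\mathcal A_I$ is compact and asymptotically stable. The sets are disjoint because $I$ records which neurons are near $x_+$. The time taken by one step of $f$ is bounded independently of $N$, so it suffices to estimate rates per step.

\emph{Coherence.} Let $\tau$ exchange two sites outside $I$. It commutes with $f$ and fixes all $U_i$. So $f(P)$ and $\tau f(P)=f(\tau P)$ differ only in $W$. Equation~(\ref{close}) and the convexity of $\mathcal W$ give
\[
\|f(P)-\tau f(P)\|\le\varepsilon\|P-\tau P\| .
\]
Between returns the difference of the two sites grows by a bounded factor. This proves (a).

\emph{Cones.} Given points $p_i(t)\in\mathcal L$ for $i\in I$ and $0\le t<t_1$, define their \emph{tube} as the set of initial points in $\mathcal R$ with $|U_i(t)-p_i(t)|\le3\rho$ for all these $i$ and $t$. If the tube is nonempty, then $|p_i(t+1)-g(p_i(t))|\le C_1\rho$.

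Use the frames at the points $p_i(t)$, and write a vector as $(v_c,v_s')$. Here $v_c$ contains the $2n$ components in $E^{cu}$, and $v_s'$ contains all others, including $W$. For small $\varepsilon$, the matrix $Df$ is within $\vartheta s_*/4$ of a fixed block diagonal matrix on the convex set $\{|U_i-p_i(t)|\le3\rho,\ W\in\mathcal W\}$. The same is true of its averages along segments in this set.

Suppose $\|v_s'\|\le\|v_c\|$. The image vector then has a $c$-part of norm at least $s_*(1-\vartheta/4)\|v_c\|$, and a remaining part of norm at most $s_*(1+\vartheta)\|v_c\|/4$. So this cone is invariant, both for tangent vectors and for differences of points in the tube.

A $2n$-plane in the cone is a graph over $v_c$. On it, $Df$ acts on $v_c$ as the block diagonal matrix times a matrix within $\vartheta/4$ of the identity. All eigenvalues of the latter have modulus at least $1-\vartheta/4$. The absolute determinant is therefore at least
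\begin{equation}\label{det}
(1-\vartheta/4)^{2n}\prod_{i\in I}J(p_i(t))\ \ge\ e^{-\vartheta n}\prod_{i\in I}J(p_i(t))\ \ge\ e^{(1-\vartheta)n}.
\end{equation}

\emph{Volume of a tube.} Slice a tube by planes parallel to the initial $v_c$-subspace. On each slice, the map to the $c$-coordinates at time $t_1-1$ is injective, because differences stay in the cone and do not vanish. Its image is bounded, and Eq.~(\ref{det}) bounds its Jacobian from below. The change of variables formula and Fubini's theorem give
\begin{equation}\label{tube}
\mathrm{Vol(tube)}\le C_N\,e^{\vartheta nt_1}\prod_{i\in I}\prod_{t<t_1}J(p_i(t))^{-1},
\end{equation}
where $C_N$ does not depend on $t_1$ or on the points $p_i(t)$.

\emph{Chaos.} Every orbit lies in a tube of any length, so Eq.~(\ref{det}) gives the volume growth in (b). The sum of the positive exponents of $f$ is then at least $(1-\vartheta)n$. Each exponent is at most $\sup\ln\|Df\|$, which is bounded independently of $N$. Hence the number of positive exponents is at least a constant times $n$.

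The points that follow a given orbit within $\rho$ for $t_1$ steps lie in a tube, of volume at most $C_Ne^{-(1-\vartheta)nt_1}$. At least a constant times $e^{(1-\vartheta)nt_1}$ such sets are needed to cover $\mathcal R$. So the topological entropy of $f$ is at least $(1-\vartheta)n$. This proves (b).

If two sites in $I$ coincide, use the same points $p_i(t)$ for both. The perturbations that change sign when the two sites are exchanged form an invariant subspace, whose $c$-part is two-dimensional. The argument for Eq.~(\ref{det}) shows that areas in it grow by at least $e^{1-\vartheta}$ per step. The largest transverse exponent is thus at least $(1-\vartheta)/2$ per step. This proves (c).

\emph{Incoherence.} Fix $\ell\ge\eta n$ disjoint pairs in $I$, and divide the first $t_1=jL$ steps into $j$ blocks of length $L$. Call a pair \emph{close} in a block if $|U_i-U_{i'}|\le\rho$ throughout the block. Let $\mathcal Z_j\subset\mathcal R$ be the set of points for which at least half of the $\ell j$ combinations of a pair and a block are close.

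Cover $\mathcal Z_j$ by tubes as follows. Choose the set of close combinations, in at most $2^{\ell j}$ ways. Then choose, for each neuron in $I$ and each block, a point of $\mathcal E$ whose orbit follows that neuron. For a close pair, one point serves both neurons within $3\rho$.

Now sum Eq.~(\ref{tube}) over these choices. By Eq.~(\ref{press}), a neuron with its own point contributes a factor of at most $e^{\vartheta L}$ per block. A close pair contributes at most $\sum_{p\in\mathcal E}J_L(p)^{-2}\le e^{\vartheta L-L}$. Hence
\[
\mathrm{Vol}(\mathcal Z_j)\le C_N\exp\left[t_1\left(\frac{\ell\ln2}L+2\vartheta n-\frac\ell2\right)\right]\le C_Ne^{-\ell t_1/8},
\]
since $(\ln2)/L\le1/4$ and $2\vartheta n\le\ell/8$. By the Borel-Cantelli lemma, almost every point lies in only finitely many $\mathcal Z_j$. For such a point, the lower limit of the average of $|U_i-U_{i'}|$ over pairs and steps is at least $\rho/(2L)$. There are finitely many families of pairs, so this holds for all of them at once. The exceptional set corresponds to a null set in $\mathcal O_I$.

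It remains to pass to the membrane potentials. Let $\Delta u=(\Delta x,\Delta y,\Delta z)$ be the difference of two upper neurons. Their conductances differ by $O(\lambda r)$, so $|\Delta\dot u|\le C|\Delta u|+O(\lambda r)$, with $C$ independent of $\lambda$ and $N$. A separation at a return time therefore persists for a unit time, up to a constant factor and an error $O(\lambda r)$. We take $\lambda$ large enough for this error to be negligible. The average of $|\Delta u|$ over pairs and time is then bounded below by a positive constant.

Finally,
\[
\Delta\dot y=(a_1+\alpha)(x_{i,1}+x_{i',1})\Delta x-\Delta y,\qquad\Delta\dot z=c(b\,\Delta x-\Delta z),
\]
so that $\int_0^t|\Delta u|\,dt'\le C+C\int_0^t|\Delta x|\,dt'$. This gives Eq.~(\ref{incoh}) and completes the proof. \hfill$\square$

\subsection*{Strength of incoherence}

Put $\Delta_j=x_{j,1}-x_{j+1,1}$ with cyclic indices, so that the mean of the $\Delta_j$ is zero. As in Ref.~\cite{MPG}, SI is the fraction of the $M$ bins in which the time average of the root mean square of $\Delta_j$ is at least $\delta$. We take time averages as lower limits.

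A bin contained in $I$ has at least $N/(3M)\ge\eta n$ disjoint pairs of neighbors. The root mean square is at least the mean modulus, so by (d) its time average is at least $\delta_0/3$. In the bins $k+1,\dots,M-1$ all $\Delta_j$ tend to zero by (a). Only the last bin, which contains $x_{N,1}-x_{1,1}$, is undetermined. This proves Eq.~(\ref{SIres}).

\end{document}
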